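\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{main}{Main Theorem}

\newcommand{\LWM}{\mathrm{LW}^{\mathrm M}}
\newcommand{\SWM}{\mathrm{SW}^{\mathrm M}}
\newcommand{\OPT}{\mathrm{LW}^{\mathrm{OPT}}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{The Optimal Liquid Welfare Guarantee\\ for Polyhedral Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
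We determine the best liquid welfare (LW) guarantee of truthful auctions that sell indivisible goods under a polymatroid constraint to buyers with public budgets. We give a deterministic polynomial-time mechanism that is incentive compatible, individually rational and budget-feasible, and that always obtains $3/4$ of the optimal LW. This improves the ratio $1/2$ of the polyhedral clinching auction of Hirai and Sato and matches the known impossibility bound. The mechanism accepts arbitrary concave valuations. It is not Pareto optimal, which is unavoidable for deterministic mechanisms with ratio above $1/2$. Its version for divisible goods also obtains $3/4$, which improves the ratio $0.618$ of Lu and Xiao and settles a question of Dobzinski and Paes Leme. For private budgets, we give a deterministic mechanism with ratio $0.381$.
\end{abstract}

\section{Introduction}
Budgets change what an auction can achieve. A buyer with a high value and little money cannot back her bid with a payment. As a result, incentive compatibility (IC) and individual rationality (IR) rule out a constant approximation of social welfare (SW), even if the seller knows the budgets \cite{DL2014}. Two substitutes for SW are in common use. One is Pareto optimality (PO). The other is \emph{liquid welfare} (LW) \cite{DL2014,ST2013}, in which the value of each buyer counts only up to her budget.

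For public budgets, Dobzinski et al.~\cite{DLN2012} obtained PO by adapting the clinching auction of Ausubel \cite{A2004}, and Goel et al.~\cite{GMP2015} extended their auction to divisible goods under a polymatroid constraint. Hirai and Sato \cite{HS2023} carried this over to indivisible goods. They also proved that their auction has LW at least half of the optimal LW, and SW at least the optimal LW.

The best possible LW ratio has remained unknown, even for one divisible good and additive valuations. In that case, Dobzinski and Paes Leme \cite{DL2014} attained $1/2$, showed that $3/4$ cannot be exceeded, and asked for the gap to be closed. Lu and Xiao \cite{LX2015} attained $(\sqrt5-1)/2\approx0.618$. Hirai and Sato \cite[Section 6]{HS2023} asked whether $1/2$ can be beaten for indivisible goods, in particular under polymatroid constraints. We show that the best ratio is $3/4$ in all of these settings.

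\subsubsection*{Our Contributions}
We introduce the \emph{capped auction}, which has one parameter $\sigma\in[1/3,1]$. Write $\LWM$ and $\SWM$ for the LW and SW of a mechanism, and $\OPT$ for the optimal LW.

\begin{main}
Consider indivisible goods under a polymatroid constraint, and buyers with private concave valuations and public budgets. The capped auction is deterministic, IC, IR and budget-feasible, sells all goods, and runs in time polynomial in the numbers of buyers and goods. It satisfies
\[
\LWM\ge\frac{1}{1+\sigma}\,\OPT\qquad\text{and}\qquad \SWM\ge(2\sqrt\sigma-\sigma)\,\OPT .
\]
In particular, $\sigma=1/3$ gives $\LWM\ge\frac34\OPT$, and this ratio is the best possible.
\end{main}

The guarantees $1/2$ and $0.618$ quoted above are for additive valuations, whereas ours holds for all valuations with non-increasing marginal values. With $\sigma=1$, we recover both numerical guarantees of \cite{HS2023} on this larger domain. With $\sigma=1/3$, we lose PO, and the SW ratio falls from $1$ to $0.821$. Neither property could have been kept: for deterministic mechanisms, each of PO and $\SWM\ge\OPT$ limits the LW ratio to $1/2$ (Propositions \ref{prop:limits} and \ref{prop:PO}).

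The method has two further consequences. The first concerns private budgets. We give a deterministic IC and IR mechanism whose LW ratio is arbitrarily close to $(3-\sqrt5)/2>0.381$ (Theorem \ref{thm:private}). We also show that no such mechanism exceeds $\sqrt3-1<3/4$, so private budgets are strictly harder than public ones.

The second concerns divisible goods, where we allow any compact convex down-closed feasible set. We obtain the ratio $3/4$ for public budgets and $(3-\sqrt5)/2$ for private budgets (Theorem~\ref{thm:div}). For private budgets and one divisible good, the best ratios known to us were $\Omega(1/\log n)$ by a deterministic mechanism for $n$ buyers \cite{DL2014} and $1/34$ by a randomized one \cite{LX2015}. The latter also covers non-concave valuations, which we do not.

\subsubsection*{Our Techniques}
In budgeted clinching auctions, the demand of a buyer depends on what she has paid so far. We instead fix in advance a cap on her bid for each unit, and run the unbudgeted auction on the capped bids. For $\sigma=1/3$ and budget $B$, the caps on her successive units are
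\[
B,\quad \frac B3,\quad \frac B6,\quad \frac B9,\quad\ldots .
\]
Her unit prices then depend only on the other buyers, which is why IC extends to concave valuations.

For efficiency, we prove a tight sets lemma in the spirit of \cite{GMP2015,HS2023}. It gives each buyer a price, and these prices reduce the LW guarantee to an inequality about a single buyer. That inequality has two bad cases. A buyer with a very high value takes units that add nothing to LW, which costs a factor $1+\sigma$. A buyer with a moderate value is stopped too early by her caps, which costs a factor $(1+\sigma)^2/(4\sigma)$. Both factors equal $4/3$ at $\sigma=1/3$. Indivisibility costs nothing further, because the first unit is capped by the whole budget and the $k$-th by $\sigma B/(k-1)$ rather than $\sigma B/k$.

For private budgets, the capped allocation serves only as a reservation. Each buyer chooses from a price list that rises faster than the original one. We show that she takes no more than her reservation and no less than a constant fraction of it.

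\subsubsection*{Other Related Works}
Several ingredients come from earlier work. The unbudgeted auction that we apply to the capped bids is the sealed-bid form of those of Ausubel \cite{A2004} and Bikhchandani et al.~\cite{BSV2011}, and it rests on the greedy algorithm of Edmonds \cite{E1970}. Dobzinski and Paes Leme \cite{DL2014} ran the VCG mechanism on values truncated at the budget when each buyer receives at most one unit. They noted that truncating the total value fails for several units. For $\sigma=1$, additive valuations and one divisible good, our allocation is the market-clearing allocation of their uniform price auction, and our objective is a form of the quasi-linear Eisenberg--Gale program \cite{CYZ2007}. The idea that only part of a budget should be spendable at the market price is due to Lu and Xiao \cite{LX2015}, who use a different allocation rule.

The comparison of SW with the optimal LW goes back to Syrgkanis and Tardos \cite{ST2013}. Sato \cite{S2023} proved the LW and SW guarantees of polyhedral clinching for divisible goods. For private budgets, increasing price lists are used in \cite{DL2014}. Handing out only a fraction of a market allocation in order to obtain IC is an idea of Cole et al.~\cite{CGG2013}, in a setting without money. Bhattacharya et al.~\cite{BCMX2010} elicit budgets by random payments, and we use their scheme in Corollary \ref{cor:random}. A separate line of work bounds the LW of equilibria of non-truthful auctions; see Kroll et al.~\cite{KST2026} for recent tight results.

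\subsubsection*{Organization of this paper}
Section 2 sets up the model. Section 3 defines the capped auction and proves its basic properties. Section 4 contains the tight sets lemma, and Section 5 the efficiency guarantees and their limits. Sections 6 and 7 treat private budgets and divisible goods, and Section 8 lists open questions. Two lemmas about the greedy algorithm are proved in the appendix.

\subsubsection*{Notation}
We write $[k]:=\{1,\ldots,k\}$, and $\R_+$ and $\Z_+$ for the nonnegative reals and integers. For $x\in\R^N$ and $S\subseteq N$, we put $x(S):=\sum_{i\in S}x_i$. The $i$-th unit vector is $\chi_i$. Vectors are compared coordinatewise.

\section{Our Model}
A seller offers identical indivisible goods to a set $N=[n]$ of buyers. The supply is described by a function $f:2^N\to\Z_+$, given by a value oracle. It is monotone, has $f(\emptyset)=0$, and is submodular, that is, $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq N$. Its polymatroid is
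\[
P:=\{x\in\R_+^N\mid x(S)\le f(S)\ \ (S\subseteq N)\}.
\]
There are $m:=f(N)$ goods, and buyer $i$ can receive at most $m_i:=f(\{i\})$ of them. We discard buyers with $m_i=0$. A \emph{multi-unit market} is the case where $f(S)=m$ for all $S\neq\emptyset$.

Buyer $i$ has a budget $B_i>0$ and private marginal values $v_{i,1}\ge\cdots\ge v_{i,m_i}\ge0$. Her value for $k$ units is $V_i(k):=\sum_{l\le k}v_{i,l}$, and her \emph{liquid value} is $L_i(k):=\min(V_i(k),B_i)$. She is \emph{additive} if all her marginal values are equal. Budgets are public unless we say otherwise. This contains the model of \cite{HS2023}, where buyers are additive and $f(N)=f(N\setminus\{i\})$ for all $i$. Our impossibility results use only multi-unit markets with two additive buyers, which meet both restrictions.

An allocation is a pair $(x,p)$ of quantities $x\in P\cap\Z^N$ and payments $p\in\R^N$. The utility of buyer $i$ is $V_i(x_i)-p_i$ if $p_i\le B_i$, and $-\infty$ otherwise. The utility of the seller is $p(N)$.

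A mechanism asks each buyer for a non-increasing nonnegative sequence of marginal values and returns an allocation. It is \emph{budget-feasible} if $p_i\le B_i$ always holds. It is \emph{IC} if a truthful report maximizes the utility of each buyer, whatever the others report. It is \emph{IR} if a truthful report always gives nonnegative utility. It is \emph{PO} if, under truthful reports, no other allocation is at least as good for all buyers and the seller and better for one of them. Mechanisms are deterministic unless called randomized. For randomized ones, we require IC and IR in expectation and budget feasibility in every realization.

If a mechanism outputs $x$ on truthful reports, we put
\[
\LWM:=\sum_{i\in N}L_i(x_i),\qquad \SWM:=\sum_{i\in N}V_i(x_i),\qquad
\OPT:=\max_{y\in P\cap\Z^N}\sum_{i\in N}L_i(y_i).
\]
The mechanism has \emph{LW ratio} $\alpha$ if $\LWM\ge\alpha\,\OPT$ on every instance, and \emph{SW ratio} $\beta$ if $\SWM\ge\beta\,\OPT$ on every instance. For randomized mechanisms, we take expectations.

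\section{Capped Auctions for Indivisible Goods}
Fix $\sigma\in[1/3,1]$, and define a positive non-increasing sequence by
\begin{equation}\label{eq:caps}
a_1:=1,\qquad a_k:=\min\Bigl(\frac1k,\frac{\sigma}{k-1}\Bigr)\quad(k\ge2).
\end{equation}
A \emph{request} is a pair $(i,k)$ with $i\in N$ and $k\in[m_i]$. A \emph{score profile} $w$ assigns a number to each request, with $w_{i,1}\ge\cdots\ge w_{i,m_i}\ge0$ for every $i$. The capped auction is Algorithm 1. It turns the reports into scores, allocates by Algorithm 2, and charges the unit prices $\pi_{i,k}$ defined below.

\begin{algorithm}[htb]
\caption{Capped Auction}
\begin{algorithmic}[1]
\STATE $w_{i,k}:=\min(v_{i,k},\,a_kB_i)$ for each request $(i,k)$, where $v$ is the reported profile.
\STATE $x:=\text{Greedy}(w)$.
\STATE $p_i:=\sum_{k\le x_i}\pi_{i,k}$ for each $i\in N$; see (\ref{eq:T}).
\STATE Output $(x,p)$.
\end{algorithmic}
\end{algorithm}

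\begin{algorithm}[htb]
\caption{Greedy$(w)$}
\begin{algorithmic}[1]
\STATE Sort the requests by decreasing score, with ties in increasing lexicographic order of $(i,k)$.
\STATE $x:=0$.
\FOR{each request $(i,k)$ in this order}
\STATE If $x+\chi_i\in P$, \emph{accept} the request and set $x:=x+\chi_i$. Otherwise \emph{reject} it.
\ENDFOR
\STATE Return $x$.
\end{algorithmic}
\end{algorithm}

To define the prices, put
\[
g(d):=\min_{S\subseteq N}\{f(S)+d(N\setminus S)\}\qquad(d\in\Z_+^N).
\]
Call $S\subseteq N$ \emph{tight} for $x\in P$ if $x(S)=f(S)$, and let $\sat(x)$ be the union of the sets tight for $x$. The following facts are standard \cite{E1970}; short proofs are in Appendix A. Part (ii) says that $g(d)$ is the largest number of goods that can be sold when the demands are $d$.

\begin{lemma}\label{lem:poly}
Let $x\in P\cap\Z^N$, $d,d'\in\Z^N_+$ and $i\in N$.
\begin{itemize}
\item[(i)] The set $\sat(x)$ is tight for $x$, and $x+\chi_i\notin P$ if and only if $i\in\sat(x)$.
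\item[(ii)] Every maximal element $y$ of $P(d):=\{y\in P\cap\Z^N\mid y\le d\}$ has $y(N)=g(d)$.
\item[(iii)] If $d\le d'$ and $g(d+\chi_i)=g(d)$, then $g(d'+\chi_i)=g(d')$.
\end{itemize}
\end{lemma}

For a request $(i,k)$ and a price $c\ge0$, define $d^{i,k}(c)\in\Z_+^N$ by
\[
d^{i,k}_j(c):=
\begin{cases}
|\{l\mid w_{j,l}\ge c\}|&\text{if }j<i,\\
k-1&\text{if }j=i,\\
|\{l\mid w_{j,l}> c\}|&\text{if }j>i,
\end{cases}
\]
and let
\begin{equation}\label{eq:T}
T_{i,k}:=\bigl\{c\ge0\bigm| g(d^{i,k}(c)+\chi_i)>g(d^{i,k}(c))\bigr\},\qquad \pi_{i,k}:=\inf T_{i,k}.
\end{equation}
In the language of ascending auctions, $\pi_{i,k}$ is the clock price at which buyer $i$ can clinch a $k$-th unit when her rivals bid their scores. The next lemma is also proved in Appendix A.

\begin{lemma}\label{lem:threshold}
Let $w$ be any score profile and $x=\text{Greedy}(w)$.
\begin{itemize}
\item[(i)] The set $T_{i,k}$ does not depend on the scores of $i$. It is $[\pi_{i,k},\infty)$ or $(\pi_{i,k},\infty)$, with $\pi_{i,k}$ finite. Moreover, $T_{i,1}\supseteq\cdots\supseteq T_{i,m_i}$, and hence $0\le\pi_{i,1}\le\cdots\le\pi_{i,m_i}$.
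\item[(ii)] For each request $(i,k)$, we have $x_i\ge k$ if and only if $w_{i,k}\in T_{i,k}$.
\item[(iii)] We have $\sat(x)=N$, and hence $x(N)=f(N)$.
\end{itemize}
\end{lemma}

\begin{example}
Take a multi-unit market with six goods, two additive buyers with values $1$ and $6$ per unit, and $B_1=B_2=6$. Here $\OPT=11$, and the clinching auction gives everything to buyer~2, with LW equal to $6$ \cite[Section 5.2]{HS2023}. For $\sigma=1/3$, the scores are $(1,1,1,\frac23,\frac12,\frac25)$ and $(6,2,1,\frac23,\frac12,\frac25)$. Each buyer receives three goods and pays $\frac25+\frac12+\frac23$, and the LW is $9$.
\end{example}

We now derive the basic properties of the mechanism.

\begin{theorem}\label{thm:basic}
The capped auction sells all goods, is budget-feasible, and runs in time polynomial in $n$ and $m$.
\end{theorem}
\begin{proof}
The first claim is Lemma \ref{lem:threshold} (iii). If $x_i=0$, then $p_i=0$. If $x_i=k\ge1$, then Lemma \ref{lem:threshold} (i) and (ii) give
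\[
p_i\le k\,\pi_{i,k}\le k\,w_{i,k}\le k\,a_kB_i\le B_i .
\]
There are at most $nm$ requests. A membership test for $P$ and an evaluation of $g$ each need one submodular function minimization, which takes polynomial time \cite{IFF2001}. The vector $d^{i,k}(c)$ changes only when $c$ passes a score. Thus $T_{i,k}$ is found by testing $O(nm)$ values of $c$.
\end{proof}

\begin{theorem}\label{thm:IC}
The capped auction is IC and IR.
\end{theorem}
\begin{proof}
Fix a buyer $i$ and the reports of the others. This fixes the sets $T_{i,k}$. For a report $v'$ of $i$, put
\[
K(B_i):=|\{k\mid a_kB_i\in T_{i,k}\}|,\qquad D(v'):=|\{k\mid v'_{k}\in T_{i,k}\}|.
\]
The sequences $a_k$ and $v'_k$ are non-increasing. So, by Lemma \ref{lem:threshold} (i), both sets counted here are initial segments of $[m_i]$. The minimum of two numbers lies in $T_{i,k}$ exactly when both do. By Lemma \ref{lem:threshold} (ii), the report $v'$ therefore yields $\min(K(B_i),D(v'))$ units.

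Let $v_i$ be the true sequence. If $i$ receives $k$ units, her utility is
\[
U(k):=\sum_{l\le k}(v_{i,l}-\pi_{i,l}).
\]
The summands are nonnegative for $l\le D(v_i)$ and nonpositive for $l>D(v_i)$. Hence the truthful quantity $\min(K(B_i),D(v_i))$ maximizes $U$ on $\{0,\ldots,K(B_i)\}$. Every report leads to a quantity in this range, which proves IC. IR follows from $U(0)=0$.
\end{proof}

\section{Tight Sets Lemma}
This section attaches a price to each buyer so that the greedy allocation maximizes the total price over $P$. Everything here holds for an arbitrary score profile $w$.

During Algorithm 2, the vector $x$ increases within $P$. So a tight set stays tight, and $\sat(x)$ can only grow. It starts as $\emptyset$, because $m_i\ge1$ for all $i$, and it ends as $N$, by Lemma \ref{lem:threshold} (iii).

\begin{definition}
Let $\emptyset=X_0\subset X_1\subset\cdots\subset X_t=N$ be the successive values of $\sat(x)$. For $s\in[t]$, let $c_s$ be the score of the request whose acceptance creates $X_s$, so that $c_1\ge\cdots\ge c_t\ge0$. The \emph{closing price} of a buyer $i\in X_s\setminus X_{s-1}$ is $\lambda_i:=c_s$.
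\end{definition}

Closing prices play the part that dropping prices play in \cite{HS2023}.

\begin{theorem}[Tight sets lemma]\label{thm:tight}
The output $x=\text{Greedy}(w)$ has the following properties.
\begin{itemize}
\item[(i)] $x(X_s)=f(X_s)$ for each $s\in[t]$.
\item[(ii)] If $x_i\ge1$, then $\lambda_i\le w_{i,x_i}$. If $x_i<m_i$, then $\lambda_i\ge w_{i,x_i+1}$.
\item[(iii)] $\sum_{i\in N}\lambda_i(x_i-y_i)\ge0$ for each $y\in P$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The set $X_s$ is tight when it is created, by Lemma \ref{lem:poly} (i), and it stays tight.

(ii) Once a request of $i$ is rejected, so are all her later ones. Thus $(i,k)$ is accepted exactly when $k\le x_i$. Since $(i,x_i)$ is accepted, $i$ enters $\sat(\cdot)$ at this request or a later one, so $\lambda_i\le w_{i,x_i}$. Since $(i,x_i+1)$ is rejected, $i$ entered $\sat(\cdot)$ at an earlier request, so $\lambda_i\ge w_{i,x_i+1}$.

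(iii) Put $c_{t+1}:=0$. By (i),
\[
\sum_{i\in N}\lambda_i(x_i-y_i)=\sum_{s=1}^t(c_s-c_{s+1})\bigl(f(X_s)-y(X_s)\bigr)\ge0.\qedhere
\]
\end{proof}

\section{Efficiency}
We now prove the guarantees of the Main Theorem and show where they meet their limits. In view of Theorem \ref{thm:IC}, reports are taken to be truthful.

\subsection{Liquid Welfare and Social Welfare}

\begin{theorem}\label{thm:LW}
For each $\sigma\in[1/3,1]$, the capped auction has LW ratio $1/(1+\sigma)$ and SW ratio $2\sqrt\sigma-\sigma$.
\end{theorem}

The LW ratio at $\sigma=1/3$ cannot be improved, and any gain over $1/2$ has a cost in SW.

\begin{proposition}\label{prop:limits}
Consider a budget-feasible, IC and IR mechanism, possibly randomized, for multi-unit markets with two additive buyers. Suppose that it has LW ratio $\alpha$ and SW ratio $\beta$.
\begin{itemize}
\item[(i)] We have $\alpha\le3/4$. For deterministic mechanisms, this already holds with three goods.
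\item[(ii)] If $\alpha\ge1/2$, then $\beta\le2\sqrt{\alpha(1-\alpha)}$. In particular, $\beta\ge1$ forces $\alpha\le1/2$.
\end{itemize}
\end{proposition}

The bound $3/4$ and its proof are due to Dobzinski and Paes Leme \cite[Theorem 5.1]{DL2014}, and were adapted to indivisible goods in \cite{HS2023}.\footnote{The statement in \cite[Section 5.2]{HS2023} is worded so as to exclude the ratio $3/4$ itself. Its proof excludes only larger ratios, and Theorem \ref{thm:LW} shows that $3/4$ is attained.} In part (i) we add only the instance with three goods.

\subsubsection{Proof of Theorem \ref{thm:LW}}
The proof rests on a lemma about one buyer, whose index we omit. It bounds her gain in liquid value from moving from $x$ to $y$ units, if units are bought and sold at the price $\lambda$.

\begin{lemma}\label{lem:one}
Let $x,y\in\{0,\ldots,m_i\}$ and $\lambda\ge0$.
\begin{itemize}
\item[(i)] If $y<x$ and $\lambda\le\min(v_x,B)$, then
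\[
L(y)+\lambda(x-y)\le\min\bigl(V(x),\,B+\lambda(x-1)\bigr).
\]
\item[(ii)] If $y>x$ and $\lambda\ge\min(v_{x+1},B/(x+1))$, then $L(y)+\lambda(x-y)\le L(x)$.
\item[(iii)] If $y>x>0$ and $\lambda\ge\sigma B/x$, then for every $b>0$,
\[
b\,L(y)+\lambda(x-y)\le\frac{(b+\sigma)^2}{4\sigma}\,L(x).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By concavity, $L(y)+\lambda(x-y)\le V(y)+v_x(x-y)\le V(x)$. If $y\ge1$, the second bound follows from $L(y)\le B$. If $y=0$, the left-hand side is $\lambda x$, and the second bound follows from $\lambda\le B$.

(ii) If $\lambda\ge v_{x+1}$, then $V(y)\le V(x)+\lambda(y-x)$, and so $L(y)\le L(x)+\lambda(y-x)$. Otherwise $v_{x+1}>\lambda\ge B/(x+1)$. Then $V(x)\ge xB/(x+1)$, and hence
\[
L(x)\ge B-\frac{B}{x+1}\ge B-\lambda\ge L(y)-\lambda(y-x).
\]

(iii) Put $r:=y/x>1$. Concavity gives $L(y)\le rL(x)$. Also, $\lambda(y-x)\ge\sigma(r-1)B\ge\sigma(r-1)L(y)$. Since $r(b+\sigma-\sigma r)\le(b+\sigma)^2/(4\sigma)$ for every real $r$, we obtain
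\[
b\,L(y)+\lambda(x-y)\le(b+\sigma-\sigma r)L(y)\le\frac{(b+\sigma)^2}{4\sigma}\cdot\frac{L(y)}r\le\frac{(b+\sigma)^2}{4\sigma}L(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LW}]
Let $x$ be the output and $\lambda$ the vector of closing prices, and let $y\in P\cap\Z^N$ attain $\OPT$. Put $\beta:=2\sqrt\sigma-\sigma\in(0,1]$. We claim that every buyer $i$ satisfies
\begin{align}
L_i(y_i)+\lambda_i(x_i-y_i)&\le(1+\sigma)L_i(x_i),\label{eq:LWi}\\
\beta L_i(y_i)+\lambda_i(x_i-y_i)&\le V_i(x_i).\label{eq:SWi}
\end{align}
Summing over $i$ and using Theorem \ref{thm:tight} (iii) then gives $\OPT\le(1+\sigma)\LWM$ and $\beta\,\OPT\le\SWM$.

Fix $i$ and omit the index. Both inequalities are clear if $y=x$. Note that the left-hand side of (\ref{eq:SWi}) is at most that of (\ref{eq:LWi}).

Case 1: $y<x$. Theorem \ref{thm:tight} (ii) gives $\lambda\le\min(v_x,a_xB)$. By (\ref{eq:caps}), we have $\lambda\le B$ and $\lambda(x-1)\le\sigma B$. By Lemma \ref{lem:one} (i), the left-hand side of (\ref{eq:LWi}) is at most $\min(V(x),(1+\sigma)B)$. This is at most both $(1+\sigma)L(x)$ and $V(x)$.

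Case 2: $y>x$ and $\lambda\ge\min(v_{x+1},B/(x+1))$. By Lemma \ref{lem:one} (ii), the left-hand side of (\ref{eq:LWi}) is at most $L(x)$, and both inequalities follow.

Case 3: $y>x$ and $\lambda<\min(v_{x+1},B/(x+1))$. Theorem \ref{thm:tight} (ii) gives $\lambda\ge\min(v_{x+1},a_{x+1}B)$. By (\ref{eq:caps}), this is possible only if $x\ge1$ and $\lambda\ge\sigma B/x$. So Lemma \ref{lem:one} (iii) applies. For $b=1$, its factor is $(1+\sigma)^2/(4\sigma)$, which is at most $1+\sigma$ because $\sigma\ge1/3$. This gives (\ref{eq:LWi}). For $b=\beta$, its factor is $1$, which gives (\ref{eq:SWi}).
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:limits}}
We use the usual monotonicity argument \cite{M1981}. Fix the report of one buyer. Suppose that the other obtains $(x,p)$ with unit value $v$ and $(x',p')$ with unit value $v'>v$, and that both payments are affordable in both situations. IC gives $vx-p\ge vx'-p'$ and $v'x'-p'\ge v'x-p$, and adding them gives $x\le x'$. For randomized mechanisms the same holds for expectations, and quantities in the next proof are read as expectations.

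\begin{proof}[Proof of Proposition \ref{prop:limits}]
(i) Let $m\ge2$ and $B_1=B_2=m$. At unit values $(m,m)$, some buyer, say buyer~1, receives at most $m/2$ goods. By monotonicity, this is also true at $(1,m)$. There $\LWM\le m/2+m$, while the quantities $(m-1,1)$ have LW equal to $2m-1$. Letting $m\to\infty$ gives $\alpha\le3/4$.

For a deterministic mechanism, take $m=3$ and $B_1=B_2=2$. At unit values $(2,2)$, some buyer, say buyer 1, receives at most one good, and so she does at $(1,2)$. There $\LWM\le3$, while the quantities $(2,1)$ have LW equal to $4$.

(ii) By (i), $\tau:=\sqrt{\alpha/(1-\alpha)}\ge1$ is well defined. Let $m\ge2$, $B_1=\tau m$ and $B_2=m$, and let buyer~2 have unit value $1$. Suppose that buyer 1 receives $k$ goods when her unit value is $\tau m$. In this instance, $\LWM\le\tau m+m-k$ and $\OPT\ge\tau m+m-1$. Hence
\[
k\le(1-\alpha)(\tau+1)m+1.
\]
Now lower her unit value to $\tau$. She receives at most $k$ goods, and $\OPT\ge\tau m$. Therefore, for $\beta\ge0$,
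\[
\beta\tau m\le\SWM\le m+(\tau-1)k\le\bigl(1+(1-\alpha)(\tau^2-1)\bigr)m+\tau-1=2\alpha m+\tau-1.
\]
Letting $m\to\infty$ gives $\beta\le2\alpha/\tau=2\sqrt{\alpha(1-\alpha)}$.
\end{proof}

Theorems \ref{thm:basic}, \ref{thm:IC} and \ref{thm:LW} and Proposition \ref{prop:limits} (i) together prove the Main Theorem.

\subsection{Pareto Optimality}
The ratio $1/2$ of \cite{HS2023} cannot be improved while PO is kept. One expects this from the uniqueness theorem for the clinching auction \cite{DLN2012}. We give a direct proof for the present model.

\begin{proposition}\label{prop:PO}
Consider a deterministic budget-feasible mechanism that is IC, IR and PO. For each $m\ge2$, there is a multi-unit market with $m$ goods and two additive buyers in which $\LWM\le\frac{m+1}{2m}\OPT$.
\end{proposition}
\begin{proof}
Let $B_1=m+1$ and $B_2=m$, and consider the unit values $(1+1/m,\,1)$. Suppose that $x_1\le m-1$. Then IR gives $p_1<m$. If a good is unsold, we can give it to buyer 1 for free. Otherwise, we can move one good from buyer 2 to buyer 1, raise $p_1$ by $1$, and lower $p_2$ by $1$. In both cases buyer 1 gains and nobody loses, contrary to PO. Thus $x_1=m$.

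By monotonicity, $x_1=m$ also at the unit values $(m+1,\,1)$. There $\LWM=m+1$, while the quantities $(1,m-1)$ have LW equal to $2m$.
\end{proof}

\section{Private Budgets}
In this section each buyer also reports a positive budget, and IC covers joint misreports of values and budget. If payments may be random, the randomized extraction scheme of Bhattacharya et al.~\cite{BCMX2010} preserves the optimal ratio.

\begin{corollary}\label{cor:random}
Run the capped auction with $\sigma=1/3$ on the reported budgets $B'_i$. Instead of $p_i$, charge buyer $i$ the amount $B'_i$ with probability $p_i/B'_i$, and nothing otherwise. This mechanism is IC and IR in expectation, never charges more than a reported budget, and has LW ratio $3/4$.
\end{corollary}
\begin{proof}
Quantities and expected payments are unchanged, so only IC needs proof. We use the notation from the proof of Theorem \ref{thm:IC}. Suppose that a report gives $i$ finite expected utility and $k$ units. Her expected utility is then $U(k)$, so it suffices to show $k\le K(B_i)$. If $B'_i\le B_i$, then $k\le K(B_i')\le K(B_i)$. If $B'_i>B_i$, finiteness forces $p_i=0$. Then, for each $l\le k$, we have $\pi_{i,l}=0$ and so $a_lB_i\in T_{i,l}$. Again $k\le K(B_i)$.
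\end{proof}

Under this scheme, a realized payment can exceed the value of the goods received. The main result of this section avoids randomization altogether. Put
\[
\varphi:=\frac{1+\sqrt5}2,\qquad\gamma:=\frac{3-\sqrt5}{2},\qquad\text{so that}\qquad(1-\gamma)\varphi=1,\qquad\gamma(1+\varphi)=1 .
\]

\begin{theorem}\label{thm:private}
For private budgets and every $\varepsilon>0$, there is a deterministic, budget-feasible, IC and IR mechanism with LW ratio $\gamma/(1+\varepsilon)$.
\end{theorem}

Some loss compared with public budgets is necessary.

\begin{proposition}\label{prop:privatelimit}
For private budgets, no deterministic IC and IR mechanism has LW ratio greater than $\sqrt3-1\approx0.732$, even for multi-unit markets with two additive buyers.
\end{proposition}
\begin{proof}
Let the ratio be $\alpha>0$, and let $m\ge2$. Give both buyers unit value $1$ and budget $m$. Since $\OPT=m$, some buyer, say buyer 1, receives $k\ge\alpha m/2$ goods. By IR, she pays at most $k$.

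Now change her unit value to $m$ and her budget to $k$. By IR, she again pays at most $k$. Both payments are affordable in both situations, so monotonicity applies and she receives at least $k$ goods. Thus $\LWM\le k+(m-k)=m$, while $\OPT\ge k+m-1$. This gives $\alpha(\alpha m/2+m-1)\le m$. Letting $m\to\infty$, we get $\alpha^2+2\alpha\le2$.
\end{proof}

\subsection{The Mechanism}
Put $h(k):=\lceil\gamma k\rceil$ for $k\ge0$, and $e(k):=k-h(k-1)$ for $k\ge1$. Since $h$ increases by $0$ or $1$ at each step, $e$ is non-decreasing. For $k\ge1$, we have
\begin{equation}\label{eq:he}
1\le h(k)\le e(k)\le k\qquad\text{and}\qquad k-1\le\varphi\,e(k).
\end{equation}
Indeed, $\gamma<1/2$ gives $h(k)+h(k-1)\le\lceil k/2\rceil+\lceil(k-1)/2\rceil=k$. Also, $h(k-1)\le\gamma(k-1)+1$ gives $e(k)\ge(1-\gamma)(k-1)$.

For $l\ge1$, let $\kappa(l):=\min\{k\mid h(k)\ge l\}$. Then $\kappa(l)\ge l$, and $\kappa(l)\le k$ if and only if $l\le h(k)$. Finally, for $c>0$ let $R(c)$ be the largest integer power of $1+\varepsilon$ that is at most $c$, and let $R(0):=0$. This rounding handles ties between a budget and a price. The mechanism is Algorithm 3, in which $v_i$, $V_i$ and $B_i$ denote the reports.

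\begin{algorithm}[htb]
\caption{Capped Auction for Private Budgets}
\begin{algorithmic}[1]
\STATE $w_{i,k}:=R\bigl(\min(v_{i,k},\,B_i/e(k))\bigr)$ for each request $(i,k)$.
\STATE $z:=\text{Greedy}(w)$.
\STATE $\theta_{i,k}:=\inf\{c\ge0\mid R(c)\in T_{i,k}\}$ for each request, with $T_{i,k}$ as in (\ref{eq:T}).
\FOR{each $i\in N$}
\STATE Define the price list $Q_i(q):=\sum_{l\le q}\theta_{i,\kappa(l)}$ for $q\in\{0,\ldots,h(m_i)\}$.
\STATE Among the $q$ on the list with $h(z_i)\le q\le z_i$ and $Q_i(q)\le B_i$, let $x_i$ be the smallest maximizer of $V_i(q)-Q_i(q)$. Set $p_i:=Q_i(x_i)$.
\ENDFOR
\STATE Output $(x,p)$.
\end{algorithmic}
\end{algorithm}

By Lemma \ref{lem:threshold} (i), the numbers $\theta_{i,k}$ are finite, non-decreasing in $k$, and independent of the report of $i$.

\subsection{Proof of Theorem \ref{thm:private}}
The main point is that the restriction $h(z_i)\le q\le z_i$ costs the buyer nothing.

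\begin{lemma}\label{lem:menu}
The quantity $x_i$ in line 6 exists. It maximizes $V_i(q)-Q_i(q)$ over all $q\in\{0,\ldots,h(m_i)\}$ with $Q_i(q)\le B_i$.
\end{lemma}
\begin{proof}
Omit the index $i$, except in $m_i$. We first show that $Q(h(z))\le B$ and that $V-Q$ is non-decreasing on $\{0,\ldots,h(z)\}$. This is trivial if $z=0$. If $z\ge1$, then $w_z\in T_z$ by Lemma~\ref{lem:threshold}~(ii), and so $\theta_z\le\min(v_z,B/e(z))$. Each $l\le h(z)$ satisfies $\kappa(l)\le z$ and $l\le z$. Hence $\theta_{\kappa(l)}\le\theta_z\le v_l$, and $Q(h(z))\le h(z)B/e(z)\le B$ by (\ref{eq:he}). Thus $x$ exists, and no $q<h(z)$ is better than $h(z)$.

Next, let $q>z$ be on the list, so that $z<m_i$. Put $c:=\min(v_{z+1},B/e(z+1))$. Lemma~\ref{lem:threshold}~(ii) gives $R(c)\notin T_{z+1}$, and so $c\le\theta_{z+1}$.

Case 1: $v_{z+1}\le\theta_{z+1}$. Each $l>z$ on the list has $\theta_{\kappa(l)}\ge\theta_{z+1}\ge v_l$. So $z$ is no more expensive than $q$ and gives at least the same utility.

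Case 2: $v_{z+1}>\theta_{z+1}$. Then $c=B/e(z+1)>0$, and so $\theta_{z+1}>0$. The function $R$ is constant on $[\theta_{z+1},\theta_{z+1}+\delta)$ for some $\delta>0$. Hence the infimum in line 3 is attained, that is, $R(\theta_{z+1})\in T_{z+1}$. It follows that $\theta_{z+1}\ne c$, and so $\theta_{z+1}>B/e(z+1)$. There are exactly $e(z+1)$ indices $l$ with $h(z)<l\le z+1$, and each has $\kappa(l)\ge z+1$. Therefore
\[
Q(q)\ge e(z+1)\,\theta_{z+1}>B,
\]
and $q$ is not affordable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:private}]
For all reports, we have $x\le z\in P$, and no payment exceeds the reported budget. The list $Q_i$ does not depend on the report of $i$, and every report gives her an entry of it. By Lemma \ref{lem:menu}, the truthful report gives her a best entry among those she can afford. The list contains $q=0$ at price $0$. This proves IC and IR.

For the ratio, let $y$ attain $\OPT$, and let $\lambda$ be the closing prices for $z=\text{Greedy}(w)$. Put $M_i:=\min(V_i(z_i),(1+\varphi)B_i)\ge L_i(z_i)$. We claim that
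\begin{equation}\label{eq:priv}
L_i(y_i)+(1+\varepsilon)\lambda_i(z_i-y_i)\le(1+\varepsilon)M_i\qquad(i\in N).
\end{equation}
Omit the index. The claim is clear if $y=z$. If $y<z$, Theorem \ref{thm:tight} (ii) gives $\lambda\le\min(v_z,B/e(z))$. By (\ref{eq:he}), we have $\lambda\le B$ and $\lambda(z-1)\le\varphi B$. Lemma \ref{lem:one} (i) then gives $L(y)+\lambda(z-y)\le M$, and multiplying by $1+\varepsilon$ yields (\ref{eq:priv}). If $y>z$, Theorem \ref{thm:tight} (ii) and (\ref{eq:he}) give
\[
(1+\varepsilon)\lambda\ge(1+\varepsilon)w_{z+1}\ge\min\bigl(v_{z+1},B/(z+1)\bigr).
\]
Lemma \ref{lem:one} (ii), with the price $(1+\varepsilon)\lambda$, bounds the left-hand side of (\ref{eq:priv}) by $L(z)\le M$. This proves the claim.

Summing (\ref{eq:priv}) and using Theorem \ref{thm:tight} (iii), we get $\OPT\le(1+\varepsilon)\sum_iM_i$. Since $x_i\ge\gamma z_i$, concavity gives
\[
L_i(x_i)\ge\min(\gamma V_i(z_i),B_i)=\gamma M_i .
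\]
Hence $\LWM\ge\gamma\,\OPT/(1+\varepsilon)$.
\end{proof}

\section{Divisible Goods}
For divisible goods, convexity can replace the polymatroid structure. Let $P\subseteq\R^N_+$ be compact, convex and down-closed (that is, $0\le y\le x\in P$ implies $y\in P$), with $m_i:=\max_{x\in P}x_i>0$ for each $i$. Each $V_i:[0,m_i]\to\R_+$ is continuous, concave and non-decreasing, with $V_i(0)=0$. Quantities, including those in the definition of $\OPT$, now range over all of $P$. We make no claim about running time in this generality.

\begin{theorem}\label{thm:div}
In this setting, there are deterministic, budget-feasible, IC and IR mechanisms with the following guarantees.
\begin{itemize}
\item[(i)] For public budgets and each $\sigma\in[1/3,1]$: LW ratio $1/(1+\sigma)$ and SW ratio $2\sqrt\sigma-\sigma$.
\item[(ii)] For private budgets: LW ratio $\gamma=(3-\sqrt5)/2$.
\end{itemize}
\end{theorem}

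By \cite[Theorem 5.1]{DL2014}, no IC mechanism for one divisible good, additive buyers and public budgets has LW ratio above $3/4$. So (i) with $\sigma=1/3$ is optimal. In that special case, the allocation below is simply the market-clearing allocation after every budget is divided by three.

Both mechanisms start from the same construction. We write $F^-$ and $F^+$ for the left and right derivatives of a function $F$, and read $\sigma B_i/0$ as $\infty$. Given $\sigma>0$ and the reports, put
\[
G_i(q):=\int_0^q\min\bigl(V_i^+(s),\,\sigma B_i/s\bigr)\,ds\qquad(0\le q\le m_i).
\]
This function is continuous and concave, and $G_i^\pm(q)=\min(V_i^\pm(q),\sigma B_i/q)$. Let $z$ maximize $\sum_iG_i(z_i)$ over $P$, with ties broken by any fixed rule. Put
\[
W_i(q):=\max\Bigl\{\sum_{j\ne i}G_j(u_j)\Bigm| u\in P,\ u_i=q\Bigr\},\qquad C_i(q):=W_i(0)-W_i(q).
\]
The function $W_i$ is concave because $P$ is convex, non-increasing because $P$ is down-closed, and upper semicontinuous because $P$ is compact. Hence $C_i$ is convex, non-decreasing and continuous on $[0,m_i]$. It has $C_i(0)=0$ and does not depend on the report of $i$.

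\begin{lemma}\label{lem:div}
There is $\lambda\in\R^N$ such that $\sum_i\lambda_i(z_i-y_i)\ge0$ for all $y\in P$, and such that for each $i$,
\begin{align}
\max\bigl(\lambda_i,\,C_i^-(z_i)\bigr)&\le\min\bigl(V_i^-(z_i),\,\sigma B_i/z_i\bigr)&&\text{if }z_i>0,\label{eq:left}\\
\min\bigl(\lambda_i,\,C_i^+(z_i)\bigr)&\ge\min\bigl(V_i^+(z_i),\,\sigma B_i/z_i\bigr)&&\text{if }z_i<m_i.\label{eq:right}
\end{align}
In particular, $C_i(z_i)\le\sigma B_i$.
\end{lemma}
\begin{proof}
The quantity $z_i$ maximizes $G_i-C_i$ on $[0,m_i]$, which gives the bounds on $C_i^\pm(z_i)$. For $\lambda$, we use the following optimality condition \cite[Theorem 27.4]{R1970}. If a proper concave function is maximized over a convex set at $z$, and the relative interiors of its domain and of the set meet, then it has a supergradient at $z$ that is an outer normal of the set at $z$. Here the domain is $\prod_i[0,m_i]$, and $P$ is a full-dimensional subset of it, so the condition applies. A supergradient $\lambda$ of $\sum_iG_i$ at $z$ satisfies $\lambda_i\le G_i^-(z_i)$ if $z_i>0$, and $\lambda_i\ge G_i^+(z_i)$ if $z_i<m_i$. Finally, if $z_i>0$, convexity and (\ref{eq:left}) give $C_i(z_i)\le z_iC_i^-(z_i)\le\sigma B_i$.
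\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Fix a buyer and omit her index, except in $m_i$. Let $y\in[0,m_i]$ with $y\neq z$. By (\ref{eq:left}), (\ref{eq:right}) and the concavity of $V$, one of the following holds:
\begin{itemize}
\item[(a)] $y<z$. Then $L(y)+\lambda(z-y)\le\min(V(z),(1+\sigma)B)$.
\item[(b)] $y>z$ and $\lambda\ge V^+(z)$. Then $L(y)+\lambda(z-y)\le L(z)$.
\item[(c)] $y>z>0$ and $V^+(z)>\lambda\ge\sigma B/z$.
\end{itemize}

(i) The buyer receives $z$ and pays $C(z)\le\sigma B\le B$. Let $z$ be her quantity under the truthful report, and $q$ her quantity under another report. By (\ref{eq:left}), the concave function $V-C$ is non-decreasing on $[0,z]$. This gives IR, and shows that $q\le z$ is not profitable. If $q>z$, then (\ref{eq:left}) for the other report gives
\[
C^+(z)\le C^-(q)\le\sigma B/q<\sigma B/z .
\]
So (\ref{eq:right}) forces $C^+(z)\ge V^+(z)$, and $V-C$ is non-increasing on $[z,m_i]$. This proves IC.

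Inequalities (\ref{eq:LWi}) and (\ref{eq:SWi}) hold with $x=z$. This is immediate for $y=z$ and in cases (a) and (b). In case (c), it follows as before from Lemma \ref{lem:one} (iii), whose proof does not use integrality. Summing over the buyers and using Lemma \ref{lem:div} gives both ratios.

(ii) Take $\sigma:=\varphi$, and define the convex price list $Q(q):=\gamma\,C(q/\gamma)$ on $[0,\gamma m_i]$. Among the $q$ on the list with $\gamma z\le q\le z$ and $Q(q)\le B$, the buyer receives the smallest maximizer $x$ of $V-Q$. She pays $Q(x)$. Such an $x$ exists by continuity, because $Q(\gamma z)=\gamma C(z)\le\gamma\varphi B\le B$. The outcome is feasible, since $P$ is down-closed.

As in Theorem \ref{thm:private}, IC and IR follow once we show that $x$ is a best affordable entry of the whole list. If $z>0$, then $Q^-(\gamma z)=C^-(z)\le V^-(z)\le V^-(\gamma z)$, so no $q<\gamma z$ is better than $\gamma z$. Now let $z<q\le\gamma m_i$. If $C^+(z)\ge V^+(z)$, then $Q^+(z)=C^+(z/\gamma)\ge V^+(z)$, so $q$ is neither better nor cheaper than $z$. Otherwise, (\ref{eq:right}) gives $z>0$ and $C^+(z)\ge\varphi B/z$. Then
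\[
Q(q)\ge\gamma\,(q/\gamma-z)\,C^+(z)\ge(q-\gamma z)\,\varphi B/z>(1-\gamma)\varphi B=B,
\]
so $q$ is not affordable.

For the ratio, put $M:=\min(V(z),(1+\varphi)B)$. We have $L(y)+\lambda(z-y)\le M$ for $y=z$ and in cases (a) and (b). In case (c), $V(z)\ge zV^+(z)>B$, and so $L(y)+\lambda(z-y)\le B\le M$. Summing over the buyers gives $\OPT\le\sum_iM_i$. Since $x_i\ge\gamma z_i$, we have $L_i(x_i)\ge\gamma M_i$, and the ratio follows.
\end{proof}

\section{Concluding Remarks}
With public budgets, the best LW ratio of a truthful auction is $3/4$. This value is the same for additive and concave valuations, for divisible and indivisible goods, for multi-unit markets and general polymatroids, and for deterministic and randomized mechanisms.

Three questions remain open. The first is the exact trade-off between LW and SW. At LW ratio $1/(1+\sigma)$, our SW ratio falls short of $1$ by $(1-\sqrt\sigma)^2$, while Proposition \ref{prop:limits} (ii) shows that a shortfall of $(1-\sqrt\sigma)^2/(1+\sigma)$ is necessary. At LW ratio $3/4$, the best SW ratio thus lies between $0.821$ and $0.867$. The second is the best deterministic LW ratio for private budgets, which lies between $0.381$ and $0.733$. The third concerns revenue, for which we have proved no guarantee. With $\sigma=1/3$, a buyer who receives many units spends at most about a third of her budget. We do not know how much revenue is compatible with the ratio $3/4$.

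\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:poly}}
\begin{proof}
(i) If $S$ and $T$ are tight for $x$, then
\[
x(S\cup T)+x(S\cap T)=f(S)+f(T)\ge f(S\cup T)+f(S\cap T).
\]
Since $x\in P$, the set $S\cup T$ is tight. Hence so is $\sat(x)$. As $x$ and $f$ are integral, $x+\chi_i$ violates the constraint for $S$ exactly when $S$ is tight and contains $i$.

(ii) Every $y\in P(d)$ satisfies $y(N)\le f(S)+d(N\setminus S)$ for all $S$, so $y(N)\le g(d)$. Let $y$ be maximal, and put $S:=\sat(y)$. By (i), each $j\notin S$ has $y+\chi_j\in P$, and so $y_j=d_j$. Thus $y(N)=f(S)+d(N\setminus S)\ge g(d)$.

(iii) Let $y$ be maximal in $P(d)$. If $y+\chi_i$ were in $P$, we would have $g(d+\chi_i)\ge y(N)+1>g(d)$. So $y+\chi_i\notin P$. Choose a maximal element $y'$ of $P(d')$ with $y'\ge y$. Then $y'+\chi_i\notin P$, so $y'$ is also maximal in $P(d'+\chi_i)$. By (ii), $g(d'+\chi_i)=y'(N)=g(d')$.
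\end{proof}

\subsection{Proof of Lemma \ref{lem:threshold}}
\begin{proof}
(i) The scores of $i$ do not appear in (\ref{eq:T}). Let $c\in T_{i,k}$, $c'\ge c$ and $1\le k'\le k$. Then $d^{i,k'}(c')\le d^{i,k}(c)$. Since $g$ is non-decreasing, the contrapositive of Lemma \ref{lem:poly} (iii) gives $c'\in T_{i,k'}$. So the sets are closed upward and nested. If $c$ exceeds all scores, then $d^{i,k}(c)=(k-1)\chi_i$. For $l\le m_i$ we have $l\chi_i\in P$, and so $g(l\chi_i)=l$. Hence this $c$ lies in $T_{i,k}$, and $\pi_{i,k}$ is finite.

(ii) Consider any moment of Algorithm 2. Let $\tilde x$ be the current vector, and let $d_j$ be the number of requests of buyer $j$ processed so far. If none of them was rejected, then $\tilde x_j=d_j$. If one was rejected, then $\tilde x+\chi_j\notin P$, because the vector only increases and $P$ is down-closed. So $\tilde x$ is maximal in $P(d)$, and $\tilde x(N)=g(d)$ by Lemma \ref{lem:poly} (ii).

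By the tie-breaking rule, $d=d^{i,k}(w_{i,k})$ just before $(i,k)$ is processed. Hence $(i,k)$ is accepted exactly when $g(d+\chi_i)>g(d)$ for this $d$, that is, when $w_{i,k}\in T_{i,k}$. The requests of $i$ are processed in increasing order of $k$, and after one rejection all her later requests are rejected. So $(i,k)$ is accepted exactly when $x_i\ge k$.

(iii) If some request of $i$ is rejected, then $x+\chi_i\notin P$, and $i\in\sat(x)$ by Lemma \ref{lem:poly} (i). Otherwise $x_i=m_i$, and $\{i\}$ is tight. Thus $\sat(x)=N$, and this set is tight by Lemma \ref{lem:poly} (i).
\end{proof}

\end{document}
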